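\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\lits}{\mathrm{lits}}
\newcommand{\lel}{\preceq_\Lambda}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\F}{\mathfrak{F}}

\title{A short proof of Lyndon's positivity theorem\\ for monotone modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal logic has the Lyndon positivity property (LPP) when a formula that is provably monotone in
some variables can always be rewritten without negative occurrences of them. Dvorkin derived LPP
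from the Lyndon interpolation property (LIP) for normal logics, and asked whether normality can be
dropped. We give a proof of a few lines that works for all monotone logics. It takes the implication
that defines monotonicity, erases the unwanted literals from its conclusion, and interpolates. We
then give shorter, self-contained proofs of Dvorkin's results on non-normal logics: LIP and LPP hold
in canonical monotone logics preserved under bisimulation products, and in extensions of
$\mathrm{EM}$ by closed axioms and axioms $\alpha(p)\to\Diamond p$ with $\alpha$ positive.
\end{abstract}

\section{Introduction}

There is a semantic and a syntactic way to say that a formula increases with a variable $p$. The
formula is
\begin{itemize}
  \item \emph{monotone} in $p$ if enlarging $p$ never turns it from true to false;
  \item \emph{positive} in $p$ if $\neg p$ does not occur in its negation normal form.
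\end{itemize}
When the connectives preserve order, the second condition implies the first. The converse, up to
equivalence, is called the \emph{Lyndon positivity property (LPP)}. Lyndon~\cite{LynHom} obtained it
for first-order logic from his interpolation theorem~\cite{LynInt}. Over finite structures it
fails~\cite{AG}.

For the modal logic $\mathrm K$, LPP goes back to de Rijke~\cite{dR}; see also~\cite{KdR,BCY}. It is
known for the $\mu$-calculus~\cite{DH}, and Enqvist and Venema~\cite{EV} proved Lyndon theorems for
coalgebraic logics with disjunctive bases. Dvorkin~\cite{Dvo} began the study of LPP in arbitrary
monotone modal logics. His paper is built around the following result~\cite[Theorem~4.4]{Dvo}, which
he later used to classify additive formulas~\cite{DvoInt}:
\begin{quote}
  \emph{In normal modal logics, the Lyndon interpolation property (LIP) implies LPP.}
\end{quote}
His proof follows Lyndon's. If $\varphi(p)$ is monotone and has modal depth $d$, one interpolates
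the implication
\begin{equation}\label{eq:old}
  \varphi(q)\wedge\bigwedge_{k\le d}\Box^k(q\to p)\;\to\;\varphi(p)
\end{equation}
and then identifies $q$ with $p$. To derive~\eqref{eq:old}, one needs a local replacement lemma:
formulas that agree up to depth $d$ are interchangeable in $\varphi$. This lemma depends on
normality, and whether the theorem does too is the first open question in~\cite[Section~6]{Dvo}.

In the present paper, we keep Lyndon's last step but interpolate a simpler implication. Separate the
two kinds of occurrences of $p$ by writing $\varphi(p)=\alpha(p,\neg p)$. Monotonicity says that
$\varphi(p)$ implies $\alpha(p\vee q,\neg p\wedge\neg q)$. Erasing $\neg p$ only weakens the
conclusion, so we have
\begin{equation}\label{eq:new}
  \varphi(p)\;\to\;\alpha(p\vee q,\neg q).
\end{equation}
We know of no earlier use of~\eqref{eq:new} for this purpose. Our results are as follows.
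\begin{itemize}
  \item LIP implies LPP, with parameters, in every monotone logic (Theorem~\ref{t:main}). This
        contains Dvorkin's theorem and answers his question. The proof needs neither modal depth nor
        local replacement. Its only ingredient besides LIP is the easy direction, that positive
        formulas are monotone.
  \item Consequently, the results of~\cite[Section~5]{Dvo} on non-normal logics need no separate
        argument for LPP. We prove them in full in Section~\ref{s:prod}. For logics preserved under
        bisimulation products (Theorem~\ref{t:prod}), the method is that of Marx~\cite{Marx},
        Hansen~\cite{Han} and Dvorkin, and we only shorten it. For the axioms
        $\alpha(p)\to\Diamond p$ (Theorem~\ref{t:axioms}), a direct construction replaces both
        Hansen's canonicity theorem and the inductive proof of preservation under products.
\end{itemize}

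\section{Preliminaries}

We use the terminology of~\cite{Dvo}. The main theorem needs only \S\ref{ss:logics} and
\S\ref{ss:props}.

\subsection{Modal formulas and logics}\label{ss:logics}

Formulas are kept in negation normal form. Thus the set $\Fm$ is generated by $\bot$, $\top$ and the
\emph{literals} $p$, $\neg p$, for $p$ in a countably infinite set of variables, under $\wedge$,
$\vee$, $\Diamond$, $\Box$. The negation of a compound formula is computed by the De Morgan laws,
with $\Diamond$ dual to $\Box$, and $\to$ is an abbreviation. Substituting $\beta$ for $p$ replaces
the literal $p$ by $\beta$ and the literal $\neg p$ by $\neg\beta$. Connectives act on tuples
coordinatewise.

We write $\lits(\varphi)$ for the set of literals from which $\varphi$ is built, so that
$\lits(\neg p)=\{\neg p\}$. For a set of literals $\tau$, put
$\Fm_\tau:=\{\varphi\mid\lits(\varphi)\subseteq\tau\}$ and $\neg\tau:=\{\neg l\mid l\in\tau\}$. A
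formula is \emph{$\vec p$-positive} if it contains none of the literals $\neg p_i$, \emph{positive}
if it contains no negated variable, and \emph{closed} if it contains no literal.

A \emph{monotone logic} is a set $\Lambda\subseteq\Fm$ that includes the tautologies and is closed
under modus ponens, substitution, and the rule
$\frac{\varphi\to\psi}{\Diamond\varphi\to\Diamond\psi}$. This rule amounts to replacement of
equivalents together with the axiom $\Diamond p\to\Diamond(p\vee q)$. By contraposition, it also
holds for $\Box$. The least monotone logic is $\mathrm{EM}$, and every normal logic is monotone. From
now on $\Lambda$ is a monotone logic, and $\varphi\lel\psi$ means $(\varphi\to\psi)\in\Lambda$.

\begin{lemma}\label{l:pos}
  If $\alpha(\vec p,\vec r)$ is $\vec p$-positive and $\beta_i\lel\gamma_i$ for all $i$, then
  $\alpha(\vec\beta,\vec r)\lel\alpha(\vec\gamma,\vec r)$.
\end{lemma}
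\begin{proof}
  Use induction on $\alpha$. For $\alpha=p_i$ this is the hypothesis. For the other literals and the
  constants, the two sides coincide. Each of $\wedge$, $\vee$, $\Diamond$, $\Box$ preserves $\lel$.
\end{proof}

\subsection{Interpolation and positivity properties}\label{ss:props}

\begin{definition}
  $\Lambda$ has \emph{LIP} if, whenever $\varphi\lel\psi$, some formula $\iota$ satisfies
  $\varphi\lel\iota\lel\psi$ and $\lits(\iota)\subseteq\lits(\varphi)\cap\lits(\psi)$. Such an
  $\iota$ is a \emph{Lyndon interpolant}.
\end{definition}

\begin{definition}
  A formula $\varphi(\vec p,\vec r)$ is \emph{$\vec p$-monotone in $\Lambda$} if
  $\varphi(\vec p,\vec r)\lel\varphi(\vec p\vee\vec q,\vec r)$ for fresh variables $\vec q$. The
  logic $\Lambda$ has \emph{LPP} if, for all tuples $\vec p$ and $\vec r$, each such formula is
  equivalent in $\Lambda$ to a $\vec p$-positive formula in the variables $\vec p,\vec r$.
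\end{definition}

Equivalently, $\varphi$ is $\vec p$-monotone if it is order-preserving in $\vec p$ on every
$\Lambda$-algebra, as one sees from the Lindenbaum--Tarski algebra.

\section{Monotonicity vs positivity in logics with LIP}

\subsection{Lyndon's positivity theorem}

\begin{theorem}\label{t:main}
  Every monotone modal logic with LIP has LPP.
\end{theorem}
\begin{proof}
  Let $\varphi(\vec p,\vec r)$ be $\vec p$-monotone in $\Lambda$. The parameters $\vec r$ are never
  touched, so we omit them from the notation. Writing a fresh variable $s_i$ in place of each literal
  $\neg p_i$ gives a $(\vec p,\vec s)$-positive formula $\alpha(\vec p,\vec s)$ with
  $\varphi=\alpha(\vec p,\neg\vec p)$. For fresh $\vec q$, monotonicity of $\varphi$ and
  Lemma~\ref{l:pos} give
  \[
    \varphi\;\lel\;\varphi(\vec p\vee\vec q)
    \;=\;\alpha(\vec p\vee\vec q,\,\neg\vec p\wedge\neg\vec q)
    \;\lel\;\alpha(\vec p\vee\vec q,\,\neg\vec q).
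  \]
  Let $\iota$ be a Lyndon interpolant for the two ends. It is $\vec p$-positive because the right
  end is, and its variables are among $\vec p,\vec r$ because those of the left end are. Hence
  substituting $\vec p$ for $\vec q$ changes neither $\varphi$ nor $\iota$, and we get
  \[
    \varphi\;\lel\;\iota\;\lel\;\alpha(\vec p\vee\vec p,\,\neg\vec p)
    \;\lel\;\alpha(\vec p,\neg\vec p)\;=\;\varphi,
  \]
  where the last inequality is Lemma~\ref{l:pos} again. So $\varphi$ is equivalent to $\iota$.
\end{proof}

\subsection{Comparison with the proof for normal logics}

The proof in~\cite{Dvo} has three parts: local replacement (Lemma~4.1 there), elimination of
parameters (Proposition~4.2), and interpolation of~\eqref{eq:old}. The second part could be avoided
by carrying the parameters along. The first is what justifies~\eqref{eq:old}, and without normality
\eqref{eq:old} can fail even for $\varphi=\Box p$. Indeed, take two worlds $0$ and $1$, and let
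$\Box X$ hold everywhere if $X\neq\emptyset$ and nowhere otherwise. If $p$ is true nowhere and $q$
only at $0$, then \eqref{eq:old} is false at $1$.

The difference is that \eqref{eq:old} must express the hypothesis ``$q$ is contained in $p$'' by a
formula, while \eqref{eq:new} has no such hypothesis. For the same reason, our proof applies
unchanged to any number of monotone modalities of any arity, taken together with their duals. It also
turns proof-theoretic results on non-normal logics into positivity theorems. For example,
$\mathrm{EM}+(\Box p\wedge\Box q\to\Box(p\wedge q))$ has LIP by~\cite{AIJ}, and hence has LPP.

\section{Interpolation and LPP via bisimulation products}\label{s:prod}

We now prove the sufficient conditions for LIP and LPP from~\cite[Section~5]{Dvo}. By
Theorem~\ref{t:main}, only LIP has to be shown. We assume that $\Lambda$ is consistent, since
otherwise $\bot$ is always an interpolant.

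\subsection{Neighborhood frames and their products}

A \emph{(neighborhood) frame} $\F=(W,\Diamond)$ is a set $W$ with an operator $\Diamond$ on its
subsets. We write $-$ for complement and put $\Box X:=-\Diamond{-X}$, so either operator determines
the frame. A \emph{valuation} $\vartheta$ assigns subsets of $W$ to variables and extends
homomorphically to $\Fm$. The value of $\alpha(p)$ when $\vartheta(p)=X$ is denoted by
$\alpha_\F(X)$. A formula is \emph{valid} if its value is always $W$, and $\F$ is a
\emph{$\Lambda$-frame} if all of $\Lambda$ is valid in it.

A frame is \emph{monotone} if $\Diamond$, or equivalently $\Box$, preserves inclusion. Every
$\Lambda$-frame is monotone, and the formulas valid in a monotone frame form a monotone logic. In a
monotone frame, the induction of Lemma~\ref{l:pos} shows that
\begin{equation}\label{eq:mon}
  \vartheta(l)\subseteq\vartheta'(l)\text{ for all }l\in\lits(\varphi)
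  \quad\Longrightarrow\quad\vartheta(\varphi)\subseteq\vartheta'(\varphi).
\end{equation}
For a relation $Z\subseteq W_1\times W_2$, we denote by $ZX$ the image of $X$ and by
$\pi_k:Z\to W_k$ the projections. $Z$ is \emph{full} if both projections are onto.

\begin{definition}
  A \emph{bisimulation} between monotone frames $(W_1,\Diamond_1)$ and $(W_2,\Diamond_2)$ is a
  relation $Z\subseteq W_1\times W_2$ such that, for all $X\subseteq W_1$ and $Y\subseteq W_2$,
  \begin{equation}\label{eq:bis}
    Z\Diamond_1X\subseteq\Diamond_2ZX\quad\text{and}\quad
    Z^{-1}\Diamond_2Y\subseteq\Diamond_1Z^{-1}Y.
  \end{equation}
  $\Lambda$ is \emph{preserved under bisimulation products} if every full bisimulation $Z$ between
  $\Lambda$-frames carries a $\Lambda$-frame $(Z,\Diamond)$ with
  $\Diamond\pi_k^{-1}X=\pi_k^{-1}\Diamond_kX$ for $k=1,2$ and all $X\subseteq W_k$.
\end{definition}

\begin{lemma}\label{l:dual}
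  Replacing $\Diamond$ by $\Box$ in~\eqref{eq:bis} gives an equivalent pair of conditions.
\end{lemma}
\begin{proof}
  By monotonicity, the first condition says that $ZX\subseteq Y$ always implies
  $Z\Diamond_1X\subseteq\Diamond_2Y$. Since $ZA\subseteq B$ iff $Z^{-1}(-B)\subseteq-A$, this means
  that $Z^{-1}(-Y)\subseteq-X$ always implies $Z^{-1}\Box_2(-Y)\subseteq\Box_1(-X)$. That is the
  second condition for $\Box$. The other half is symmetric.
\end{proof}

\subsection{Canonical frames and interpolation}

Write $\Gamma\vdash\theta$ if $\bigwedge\Gamma_0\lel\theta$ for some finite
$\Gamma_0\subseteq\Gamma$. Let $W_\Lambda$ be the set of maximal $\Lambda$-consistent sets, and put
$\ext\Gamma:=\{w\in W_\Lambda\mid\Gamma\subseteq w\}$ and $\ext\theta:=\ext{\{\theta\}}$. By
Lindenbaum's lemma, $\ext\Gamma\subseteq\ext\theta$ iff $\Gamma\vdash\theta$.

\begin{definition}
  For $\#\in\{\Box,\Diamond\}$, let $\F^\#_\Lambda$ be the frame on $W_\Lambda$ in which
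  \[
    w\in\#X\iff\text{for some }\Gamma\text{ with }\ext\Gamma\subseteq X,\
    \text{we have }\#\theta\in w\text{ whenever }\Gamma\vdash\theta.
  \]
  $\Lambda$ is \emph{$\sigma$-canonical} if $\F^\Box_\Lambda$ is a $\Lambda$-frame, and
  \emph{$\pi$-canonical} if $\F^\Diamond_\Lambda$ is.
\end{definition}

These are the frames $\F^\sigma_\Lambda$ and $\F^\pi_\Lambda$ of~\cite{Dvo}, and they are clearly
monotone. In $\F^\#_\Lambda$ we have $\#\ext\theta=\ext{\#\theta}$: the inclusion $\subseteq$ is
immediate, and $\Gamma=\{\theta\}$ gives $\supseteq$. Taking complements gives the same identity for
the dual of $\#$.

For a set of literals $\tau$ and a set of formulas $\Gamma$, put
\[
  Z_\tau:=\{(u,v)\in W_\Lambda^2\mid u\cap\Fm_\tau\subseteq v\},\qquad
  \Gamma^\tau:=\{\chi\in\Fm_\tau\mid\Gamma\vdash\chi\}.
\]
Notice that $Z_\tau$ is reflexive, hence full, and that $Z_\tau^{-1}=Z_{\neg\tau}$. The set
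$\Gamma^\tau$ is closed under finite conjunctions. The next lemma is the standard compactness
argument, which we need to run only once.

\begin{lemma}\label{l:image}
  $Z_\tau\ext\Gamma=\ext{\Gamma^\tau}$.
\end{lemma}
\begin{proof}
  The inclusion $\subseteq$ is clear. Let $v\in\ext{\Gamma^\tau}$. The set
  $\Gamma\cup\{\neg\chi\mid\chi\in\Fm_\tau\setminus v\}$ is consistent, for otherwise some finite
  disjunction of members of $\Fm_\tau\setminus v$ would lie in $\Gamma^\tau\subseteq v$. Any maximal
  consistent extension $u$ of it satisfies $u\in\ext\Gamma$ and $(u,v)\in Z_\tau$.
\end{proof}

\begin{lemma}[{cf.~\cite[Proposition~3.9]{Dvo}}]\label{l:bis}
  $Z_\tau$ is a bisimulation of $\F^\#_\Lambda$ with itself.
\end{lemma}
\begin{proof}
  By Lemma~\ref{l:dual} and $Z_\tau^{-1}=Z_{\neg\tau}$, it suffices to prove
  $Z_\tau\#X\subseteq\#Z_\tau X$ for all $\tau$ and $X$. Let $(u,v)\in Z_\tau$, and let $\Gamma$
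  witness $u\in\#X$. We check that $\Gamma^\tau$ witnesses $v\in\#Z_\tau X$. By Lemma~\ref{l:image},
  $\ext{\Gamma^\tau}\subseteq Z_\tau X$. If $\Gamma^\tau\vdash\theta$, then $\chi\lel\theta$ for some
  $\chi\in\Gamma^\tau$. Hence $\#\chi\in u\cap\Fm_\tau\subseteq v$, and so $\#\theta\in v$.
\end{proof}

With $\tau$ fixed and $k=1,2$, put
\[
  e_k(\theta):=\pi_k^{-1}\ext\theta=\{(w_1,w_2)\in Z_\tau\mid\theta\in w_k\}.
\]
Call a frame on $Z_\tau$ \emph{adequate} if $\Diamond e_k(\theta)=e_k(\Diamond\theta)$ for all $k$
and $\theta$. The maps $e_k$ commute with the Boolean operations. So the same condition for $\Box$ is
equivalent, and on an adequate frame $e_1$ and $e_2$ are valuations.

\begin{proposition}\label{p:crit}
  If every $Z_\tau$ carries an adequate $\Lambda$-frame, then $\Lambda$ has LIP and LPP.
\end{proposition}
\begin{proof}
  Let $\varphi\lel\psi$, put $\tau:=\lits(\varphi)\cap\lits(\psi)$, and take an adequate
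  $\Lambda$-frame on $Z_\tau$. For $z=(u,v)\in Z_\tau$, consider the set of literals
  \[
    L_z:=\bigl(u\cap\lits(\varphi)\bigr)\cup\bigl(v\cap\lits(\neg\psi)\bigr).
  \]
  It contains no complementary pair. Indeed, since $u$ and $v$ are consistent, such a pair would
  consist of $l\in u\cap\lits(\varphi)$ and $\neg l\in v\cap\lits(\neg\psi)$. But then $l\in\tau$,
  so $l\in v$ as well.

  Thus the valuation $\vartheta(p):=\{z\mid p\in L_z\}$ makes all of $L_z$ true at $z$.
  By~\eqref{eq:mon}, $e_1(\varphi)\subseteq\vartheta(\varphi)$ and
  $e_2(\neg\psi)\subseteq\vartheta(\neg\psi)$. Since $\varphi\to\psi$ is valid in the frame,
  \[
    e_1(\varphi)\subseteq\vartheta(\varphi)\subseteq\vartheta(\psi)\subseteq e_2(\psi).
  \]
  In other words, $Z_\tau\ext\varphi\subseteq\ext\psi$. By Lemma~\ref{l:image},
  $\{\varphi\}^\tau\vdash\psi$, so $\iota\lel\psi$ for some $\iota\in\{\varphi\}^\tau$. This $\iota$
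  is a Lyndon interpolant. LPP follows by Theorem~\ref{t:main}.
\end{proof}

\subsection{Logics having LIP and LPP}

\begin{theorem}[{\cite[Theorems~5.5 and~5.7]{Dvo}}]\label{t:prod}
  LIP and LPP hold in every $\sigma$- or $\pi$-canonical monotone logic that is preserved under
  bisimulation products.
\end{theorem}
\begin{proof}
  Choose $\#$ so that $\F^\#_\Lambda$ is a $\Lambda$-frame. By Lemma~\ref{l:bis} and preservation,
  each $Z_\tau$ carries a $\Lambda$-frame in which
  $\Diamond\pi_k^{-1}\ext\theta=\pi_k^{-1}\Diamond\ext\theta=\pi_k^{-1}\ext{\Diamond\theta}$. This
  frame is adequate, so Proposition~\ref{p:crit} applies.
\end{proof}

For the last result we construct an adequate frame directly, extending a partial monotone operator by
taking meets. This device goes back to McKinsey and Tarski~\cite{MT}. See Lipparini~\cite{Lip} for
related amalgamation results on ordered structures with added isotone and closure operations.

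\begin{theorem}[{\cite[Corollaries~5.8 and~5.9]{Dvo}}]\label{t:axioms}
  Fix $\#\in\{\Diamond,\Box\}$. Let $\Lambda$ extend $\mathrm{EM}$ by a set of axioms, each of which
  is closed or has the form $\alpha(p)\to\#p$ with $\alpha$ positive. Then $\Lambda$ has LIP and LPP.
\end{theorem}
\begin{proof}
  Fix $\tau$. For $j,k\in\{1,2\}$, the inclusion $e_j(\eta)\subseteq e_k(\theta)$ says that
  $R\ext\eta\subseteq\ext\theta$, where $R=\pi_k\pi_j^{-1}$ is the identity, $Z_\tau$ or
  $Z_{\neg\tau}$. In each case $R\#X\subseteq\#RX$ holds in $\F^\#_\Lambda$, trivially or by
  Lemmas~\ref{l:dual} and~\ref{l:bis}. Therefore
  \begin{equation}\label{eq:compat}
    e_j(\eta)\subseteq e_k(\theta)\quad\Longrightarrow\quad e_j(\#\eta)\subseteq e_k(\#\theta).
  \end{equation}
  Define a monotone frame $\F$ on $Z_\tau$ by
  \[
    \#X:=\bigcap\bigl\{e_k(\#\theta)\bigm|k\in\{1,2\},\ \theta\in\Fm,\
    X\subseteq e_k(\theta)\bigr\}.
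  \]
  For $X=e_j(\eta)$, the family on the right has least member $e_j(\#\eta)$ by~\eqref{eq:compat}.
  So $\F$ is adequate.

  It remains to check the axioms. A closed axiom $\varkappa$ has the value $e_1(\varkappa)=Z_\tau$
  under every valuation. For an axiom $\alpha(p)\to\#p$ and any $k,\theta$ with
  $X\subseteq e_k(\theta)$, positivity of $\alpha$ and adequacy give
  \[
    \alpha_\F(X)\subseteq\alpha_\F\bigl(e_k(\theta)\bigr)=e_k\bigl(\alpha(\theta)\bigr)
    \subseteq e_k(\#\theta),
  \]
  the last inclusion because $\alpha(\theta)\lel\#\theta$. Intersecting over all such $k$ and
  $\theta$ yields $\alpha_\F(X)\subseteq\#X$. Thus $\F$ is a $\Lambda$-frame, and
  Proposition~\ref{p:crit} applies.
\end{proof}

\section{Open questions}

Two further questions from~\cite{Dvo} lie close to our argument but are not settled by it.
\begin{itemize}
  \item Theorem~\ref{t:main} uses interpolants only for implications of the special
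        form~\eqref{eq:new}. Can all of LIP be recovered from LPP and Craig interpolation?
  \item Lemma~\ref{l:pos} fails when the modalities are not monotone. What is the right syntactic
        description of monotone formulas in that setting?
\end{itemize}

\end{document}
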